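\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\def\cP{{\cal P}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cS{{\cal S}}
\def\ad{\mathop{\rm ad}\nolimits}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}
\title{Camassa--Holm type equations of arbitrary degree and order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all equations $(1-D_x^2)u_t=F$ with infinitely many local
symmetries, where $F$ is a homogeneous differential polynomial of any
degree and any order which vanishes on constants and has a
non-polynomial dispersion law. If the dispersion law has two poles,
there are six equations, all quadratic or cubic. If it has one pole,
there are four equations in every degree. Those of degree four and
higher appear to be new. We transform all the one-pole equations into
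the linear Klein--Gordon equation.
\end{abstract}

\section{Introduction}

The class of equations
\begin{equation}\label{eq}
m_t=F(u,u_x,u_{xx},\ldots),\qquad m=(1-D^2)u,\qquad D=D_x,
\end{equation}
contains the Camassa--Holm equation $m_t=um_x+2u_xm$ \cite{CH} and the
Degasperis--Procesi equation $m_t=um_x+3u_xm$ \cite{DHH}. Mikhailov and
Novikov \cite{MN} showed that higher symmetries single out these two in
the family $m_t=um_x+bu_xm$, $b\ne0$. Their method expands the equation
about the solution $u=1$, where the linearisation has the dispersion law
\[
\omega(\xi)=\frac{1}{1-\xi^2}\sum_j
\frac{\partial F}{\partial (D^ju)}(1,0,\ldots)\,\xi^j .
\]

Novikov \cite{N} applied this method to quadratic and cubic $F$ with at
most five $x$-derivatives in each monomial, and to a similar ansatz for
potential forms. Of his 28 equations, eight are potential forms of others
and seven reduce to local evolution equations. For the remaining thirteen
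$\omega$ has a pole at one or both of the points $\xi=\pm1$. Later
classifications have dealt with two-component systems \cite{HNW1,HNS} and
short pulse equations \cite{HNW2}, again within finite-dimensional
ans\"atze. To our knowledge \cite{N} is still the strongest
classification for the class (\ref{eq}).

What happens in higher degree and higher order? Many such equations have
peakon solutions, for example
\begin{equation}\label{fam}
m_t=u^\lambda m_x+bu^{\lambda-1}u_xm,\qquad\qquad
m_t=D\left[(u^2-u_x^2)^jm\right].
\end{equation}
Anco and Recio \cite{AR} record the belief that the first family has no
integrable members except the three known ones.

In this paper we remove the bounds on both the degree and the order, for
all non-polynomial $\omega$ (Theorem \ref{main}). With two poles, no
equation of degree four or more is integrable. With one pole, Novikov's
equations are the first members of infinite series. One quartic member is
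\[
m_t=m^2(5w-4m)m_x+m^3w_x,\qquad w=u+u_x .
\]
We also prove that for any analytic $F$ with two poles, integrability
forces $F$ to be at most quadratic in $u,u_x$ at fixed $m,m_x,\ldots$

We use the symbolic representation of \cite{MN,N}. For evolution
equations, classification in all orders by symbols goes back to Sanders
and Wang \cite{SW}. Our starting point is that a suitable higher symmetry
depends only on $m$ and its derivatives, and so is invariant under
$u\to u+c_1e^x+c_2e^{-x}$. Differentiating $F$ in these two directions
produces further symmetries, which are very rigid. All computations are
done by hand.

\section{Integrability test}

In this section $F$ is any formal series which vanishes at $u=1$ and has
a non-polynomial dispersion law, unless more is assumed explicitly. The
ground field is $\mathbb C$.

\subsection{Symbolic representation}

We use the coordinates
\[
p=u+u_x,\quad q=u-u_x,\quad m_j=D^jm,\qquad Dp=p-m,\quad Dq=m-q .
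\]
Subscripts $p,q,m,m_j$ denote partial derivatives. The \emph{order} of a
function is the largest $j$ such that it depends on $m_j$. Let $\cP$ be
the ring of formal series in finitely many of $p-1,q-1,m-1,m_1,\ldots$,
and let $\cL\subset\cP$ consist of the series independent of $p$ and $q$.

The symbols of $p-1$, $q-1$, $m-1$, $m_j$ are $(1-\xi_1)^{-1}$,
$(1+\xi_1)^{-1}$, $1$, $\xi_1^j$. The symbol of a product is the
symmetrised product of the symbols in separate variables. Thus $h\in\cP$
becomes a sequence of symmetric rational functions
$h^{(r)}(\xi_1,\ldots,\xi_r)$, $r\ge0$. Let $\cE$ be the algebra of all
such sequences. By partial fractions, $h\in\cP$ if and only if the
$h^{(r)}\prod(1-\xi_i^2)$ are polynomials of uniformly bounded degree in
$\xi_1$. Such an $h$ lies in $\cL$ if and only if all $h^{(r)}$ are
polynomials.

An element of $e^{sx}\cE$, $s\in\mathbb Z$, is said to have \emph{weight}
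$s$, and its symbols are those of the second factor. On these symbols $D$
acts as multiplication by $s+\sigma$, where
$\sigma=\xi_1+\cdots+\xi_r$. Hence $1\pm D$ are invertible for
$s\ne\pm1$. We have
\[
\omega=F^{(1)}=\frac{\alpha}{1-\xi}+\frac{\beta}{1+\xi}+\mbox{polynomial},
\qquad \alpha=F_p^{(0)},\quad\beta=F_q^{(0)} .
\]
The reflection $x\to-x$ interchanges $p$ and $q$, so we assume
$\alpha\ne0$.

\subsection{Symmetries in the symbolic representation}

A flow $m_\tau=Z$ defines a derivation $\partial_Z$ by
\[
\partial_Zm_j=D^jZ,\qquad\partial_Zp=(1-D)^{-1}Z,\qquad
\partial_Zq=(1+D)^{-1}Z ,
\]
whenever these expressions make sense. If $Z\in\cE$ and $Z^{(0)}=0$, then
$\partial_Z$ extends to every $e^{sx}\cE$ by the usual composition of
symbols. We put $[Y,Z]=\partial_YZ-\partial_ZY$.

\begin{Def}
A symmetry of (\ref{eq}) is an element $K\in\cP$ with $[F,K]=0$. The
equation is integrable if its symmetries form an infinite-dimensional
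space. A symmetry $K\neq0$ is normalised if $K^{(0)}=0$ and
$\Omega=K^{(1)}$ is a polynomial with $\Omega(\pm1)=0$.
\end{Def}

Only $m_\tau$ is required to be local, and $u_\tau$ need not be.
Normalisation amounts to five linear conditions, so an integrable
equation has a normalised symmetry. \emph{We fix one normalised symmetry
$K$. Nothing else is needed to derive the lists.}

Write $G^\omega=\omega(\sigma)-\sum\omega(\xi_i)$, and similarly
$G^\Omega$. In degree $r\ge2$ the condition $[F,K]=0$ reads \cite{MN}
\begin{equation}\label{rec}
G^\omega K^{(r)}=G^\Omega F^{(r)}+R_r .
\end{equation}
Here $R_r$ is a linear combination of the symmetrised products
$F^{(i)}(\xi_1+\cdots+\xi_j,\xi_{j+1},\ldots,\xi_r)
K^{(j)}(\xi_1,\ldots,\xi_j)$ with $2\le i,j<r$, and of the same products
with $F$ and $K$ interchanged. If $\Omega=0$, then (\ref{rec}) gives
$K=0$. Hence $\deg\Omega\ge2$.

\begin{Pro}\label{loc}
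If $\beta\ne0$, then $K\in(1-D^2)\cL$. If $F_q=0$, then $K\in(1-D)\cL$.
If $\beta=0$ and $F_q\neq0$, then $F$ and $K$ lie in $(1+D)\cP$.
\end{Pro}

\begin{proof}
The right hand side of (\ref{rec}) is regular on $\sigma=1$ and has at
most a simple pole on $\xi_1=1$, while $G^\omega$ has a pole on both
hyperplanes. So $K^{(r)}$ vanishes on the first and is regular on the
second. Thus $K_p=0$ and $K\in(1-D)\cP$. If $\beta\ne0$, the same
argument at $-1$ proves the first claim. If $F_q=0$, the lowest $K^{(r)}$
with a pole on $\xi_1=-1$ would contradict (\ref{rec}). This proves the
second claim.

Let $\beta=0$ and $F_q\ne0$. From $[F,K]=0$ we get
$F_q(1+D)^{-1}K-K_q(1+D)^{-1}F\in\cP$. Taking residues on
$\xi_1+\cdots+\xi_r=-1$ gives
\begin{equation}\label{res}
K^{(r)}\big|_{\sigma=-1}\,F_q=F^{(r)}\big|_{\sigma=-1}\,K_q,\qquad r\ge2,
\end{equation}
where the symbols of $F_q$ and $K_q$ are written in separate variables.
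Suppose that some $F^{(r)}|_{\sigma=-1}\ne0$. Then $K_q=cF_q$ for a
constant $c$. In the lowest degree in which $F$ has a pole on $\xi_1=-1$,
the residue of (\ref{rec}) gives $cG^\omega=G^\Omega$ on $\xi_1=-1$. This
is impossible, because there $G^\Omega$ is a non-zero polynomial and
$G^\omega$ has a pole at $\xi_2=1$. So both restrictions in (\ref{res})
vanish for all $r\geq2$.
\end{proof}

In the third case we cancel $1+D$ and obtain an equation
$(1-D)u_t=\tilde F(u,u_x,\ldots)$. Renaming $u$ as $p$ turns it into an
equation of the second kind, with the same $\omega$ and $\Omega$. So it
suffices to study \emph{two-pole} equations, with $\alpha\beta\ne0$, and
\emph{one-pole} equations, with $\alpha\neq0$ and $F_q=0$. For the latter
we discard the variable $q$.

\subsection{Weighted symmetries}

Let $\cS_s=\{Y\in e^{sx}\cE:[K,Y]=0\}$. By the Jacobi identity, a bracket
of elements of $\cS_s$ and $\cS_{s'}$ lies in $\cS_{s+s'}$ when it is
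defined. The derivations
\[
\delta_+=e^x\,\partial/\partial p,\qquad
\delta_-=e^{-x}\,\partial/\partial q
\]
commute with $D$. By Proposition \ref{loc} they annihilate $K$ and
commute with $\partial_K$. Therefore
\[
\delta_+^i\delta_-^jF\in\cS_{i-j},\qquad\mbox{in particular}\quad
X_+=e^xF_p\in\cS_1,\quad X_-=e^{-x}F_q\in\cS_{-1}.
\]
With any $Y$ of order at most one we associate
\[
f=Y_{m_1},\qquad T=\partial_Y-fD .
\]

\begin{Pro}\label{rig}
Let $s\ne0$.

(a) An element of $\cS_s$ is determined by its constant term. Thus
$\dim\cS_s\le1$.

(b) Any $Y\in\cS_s\cap e^{sx}\cP$ has order at most one. If $F$ has order
$l\ge2$, then $\gamma=F_{m_l}$ lies in $\cL$ and $T\gamma=-l\gamma\,Df$.
\end{Pro}

\begin{proof}
(a) The lowest non-zero symbol $Y^{(r)}$ is annihilated by
$\Omega(s+\sigma)-\sum\Omega(\xi_i)$. This factor is non-zero for
$r\ge1$, since $\deg\Omega\ge2$.

(b) This is the standard separant argument \cite{MSS}. Let $K$ have order
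$N$. If $Y$ commutes with $K$ and has order $l\ge2$, the coefficient of
$m_{N+l-1}$ in $[K,Y]$ gives $D(Y_{m_l}^N/K_{m_N}^l)=0$. So this ratio is
constant and $Y$ has weight zero. If $Y$ has order at most one, then
$TK=Y_mK+Y_p\partial_Kp+Y_q\partial_Kq$. Differentiate with respect to
$m_N$, using $\partial(Tm_j)/\partial m_j=jDf+Y_m$ for $j\geq2$. This
gives $TK_{m_N}=-NK_{m_N}Df$. Finally, $\gamma^N/K_{m_N}^l$ is constant.
\end{proof}

\begin{Pro}\label{str}
(a) If $Y\in\cS_2$, then $[F,Y]=cY$ for a constant $c$. For a one-pole
equation all $Y^{(r)}$, $r\ge1$, vanish on $\sigma=-1$.

(b) $F$ is a polynomial of degree at most two in $p,q$.

(c) For a two-pole equation, $F_{pp}=a(m_1+3m)+a'$ and
$F_{pq}=c_1m_1+c_0m+c'$ with constant coefficients.
\end{Pro}

\begin{proof}
(a) The first claim follows from $\dim\cS_2\le1$. In degree $r\ge1$ it
expresses
\begin{equation}\label{w2}
\Big(\omega(\sigma+2)-\sum\omega(\xi_i)+c\Big)Y^{(r)}
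\end{equation}
as a sum of terms containing $Y^{(j)}$, $j<r$. Let $F_q=0$. The terms
coming from $\partial_YF$ are regular on $\sigma=-1$, and those coming
from $\partial_FY$ vanish there by induction. The first factor in
(\ref{w2}) has a pole there, so $Y^{(r)}$ has a zero.

(b) Take $Y=e^{2x}F_{pp}$. For $r=1$, expression (\ref{w2}) equals
$-2F^{(2)}(2,\xi_1)Y^{(0)}$, which has at most a simple pole at
$\xi_1=1$. So $Y^{(1)}$ is regular there, that is, $F_{ppp}^{(0)}=0$.
Proposition \ref{rig}(a) gives $F_{ppp}=0$ and $F_{ppq}=\mu F_p$ with
$\mu$ constant. Hence $\mu F_{pp}=F_{pppq}=0$, and in either case
$F_{ppq}=0$. For two poles we also apply the reflection.

(c) Now $Y=e^{2x}F_{pp}$ has polynomial symbols. So (\ref{w2}) is regular
on $\sigma=-3$ for $r\ge1$, and on $\sigma=-1$ for $r\ge2$. Thus
$Y^{(1)}(-3)=0$, and $(\sigma+1)(\sigma+3)$ divides $Y^{(r)}$ for
$r\ge2$. Since $Y$ has order at most one, the latter symbols vanish.

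The function $C=F_{pq}\in\cL\cap\cS_0$ has order at most one, because
$F_p$ has. As $[C,X_+]$ is a multiple of $X_+$, we get
$F_{pp}(1-D)^{-1}C+C(1+D)^{-1}C\in\cP$. Taking residues as in
(\ref{res}) shows that $1+\sigma$ divides $C^{(r)}$ for $r\ge2$. By
reflection so does $1-\sigma$. Hence these symbols vanish.
\end{proof}

From now on $F$ is a homogeneous polynomial of degree $d\ge2$.

\begin{Pro}\label{ord}
(a) $m\notin\cS_0$.

(b) Let $Y\in\cS_s$, $s\ne0$, be $e^{sx}$ times a polynomial. Suppose
that either

\quad(i) $Y\in e^{sx}\cL$ and $f$ depends on $m$ or $m_1$, or

\quad(ii) $Y=fm_1+b\,mDf$, where $b>0$ and $f=e^{sx}$ or $f=e^xq$.

Then $F$ has order at most one.
\end{Pro}

\begin{proof}
(a) Euler's identity for $F$ gives $\omega(0)=0$ and
$2F^{(2)}(0,\xi)=(d-1)\omega(\xi)$. If $[K,m]=0$, then $K$ satisfies
Euler's identity with degree one, so $\Omega(0)=0$ and
$K^{(2)}(0,\xi)=0$. In $G^\omega K^{(2)}=G^\Omega F^{(2)}$ the left hand
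side then vanishes to second order on $\xi_1=0$, while the right hand
side has a simple zero.

(b) Put $j_0=2$ if $f_{m_1}\neq0$, put $j_0=1$ in the rest of case (i),
and put $j_0=0$ in case (ii). For $j>j_0$ the function $Tm_j$ is linear
in $m_j$ with coefficient $jDf+Y_m$. Suppose that $F$ has order at least
two. Start from $\gamma$ and pass repeatedly to the leading coefficient
with respect to the highest derivative. We reach a homogeneous polynomial
$\gamma_0\neq0$ of order at most $j_0$ with
\[
T\gamma_0=-(\mu Df+\mu'Y_m)\gamma_0,\qquad\mu>0,\quad\mu'\ge0 .
\]
Let $i$ be its degree in $m_{j_0}$. If $j_0=2$, then
$Tm_2=f_{m_1}m_2^2+\cdots$, and the top coefficient gives $i+\mu=0$. If
$j_0=1$, then $Tm_1=f_mm_1^2+\cdots$, and we get $i+\mu+\mu'=0$. If
$j_0=0$, we get $ib+\mu+\mu'Y_m/Df=0$, where $Y_m/Df$ is $b$ or $2b$.
All three are impossible.
\end{proof}

The next two propositions are used when $F$ is linear in $p$ and $q$. In
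that case we write
\[
A=F_p(m,m_1),\quad X=X_+=e^xA,\quad P=e^{-x}p,\quad n=d-1,\quad\nu=2n-1,
\]
and $f,T$ refer to $X$. Note that $\ad X=T-X_m$ and $DT=(T-Df)D$, where
$Df$ acts by multiplication.

\begin{Pro}\label{ser}
For a one-pole equation $F=pA+F_0$, $F_0\in\cL$, we have
$\partial_XA\in D(e^x\cL)$ and
\begin{equation}\label{serre}
(T^2P)X+(T-X_m)^2F_0=c\,e^{2x}(1+D)m^{3n-1},\qquad c\in\mathbb C.
\end{equation}
Here $T^2P\in e^x\cL$ is determined by $DT^2P=-(T-Df)^2(e^{-x}m)$.
\end{Pro}

\begin{proof}
Adjoin to $\cL[e^{\pm x}]$ indeterminates $P_0=P,P_1,P_2,\ldots$ with
\[
\partial_XP_j=P_{j+1},\qquad DP_j=\partial_X^jDP,\qquad
\partial_KP_j=\partial_X^j\partial_KP .
\]
Both $DP=-e^{-x}m$ and $\partial_KP$ lie in $e^{-x}\cL$, and the three
derivations commute. Since $F=PX+F_0$, the left hand side of
(\ref{serre}) is $Y=(\ad X)^2F$. So $[K,Y]=0$. As
$T^2P-P_2\in e^x\cL$, the only indeterminate in $Y$ is $P_2$.

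Substitute $P_2=-D^{-1}\partial_XA\in e^x\cE$. This respects
$\partial_K$, because $D$ is injective on $e^x\cE$. Thus $Y\in\cS_2$. The
only term of $Y^{(r)}$ which can have a pole on $\sigma=-1$ is
$\alpha P_2^{(r)}$. Proposition \ref{str}(a) therefore gives
$P_2\in e^x\cL$ and $Y\in e^{2x}(1+D)\cL$. Finally, $Y$ is homogeneous of
degree $3n-1$ and has order at most one.
\end{proof}

\begin{Pro}\label{A}
If $\partial_XA\in D(e^x\cL)$, then up to a constant factor either
\begin{equation}\label{two}
A=m^{n-1}(m+\nu m_1),\qquad\mbox{or}\qquad
n\ge2,\quad A=\psi^n,\quad\psi=\nu m_1-(n-1)m .
\end{equation}
\end{Pro}

\begin{proof}
Write $A=m^n\phi(\zeta)$, where $\zeta=m_1/m$ and $\phi(0)=\alpha\ne0$.
Put
\[
\ell=1+\nu\zeta,\qquad\phi_1=\phi-\zeta\phi',\qquad
\phi_2=\nu\phi-\ell\phi' .
\]
After integration by parts the hypothesis reads
$e^xm^\nu\phi\,(n\phi_1-\phi''D\zeta)=D(e^xm^\nu R(\zeta))$ for some $R$.
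Thus $R'=-\phi\phi''$ and $\ell R=n\phi\phi_1$. Eliminating $R$ gives
\[
\ell\,(1+(n-1)\zeta)\,\phi\phi''=n\phi_1\phi_2 .
\]
If $\phi''=0$, then $\phi_2=0$ and we obtain the first solution.
Otherwise $n\geq2$, and $\phi_2/\phi_1\to\nu$ as $\zeta\to\infty$. The
identity $(\phi_2/\phi_1)'=-\phi\phi''/\phi_1^2$ allows one integration:
\[
\frac{\phi_2}{\phi_1}=\frac{\nu^2(1+(n-1)\zeta)}{(n-1)\,\ell}.
\]
The solutions of this linear first order equation for $\phi$ are the
multiples of $(\nu\zeta-n+1)^n$.
\end{proof}

\subsection{Weighted conservation laws}

Here the equation has two poles. We call $h\in e^{sx}\cP$
\emph{conserved} if $\partial_Kh=Dg$ with a flux $g\in e^{sx}\cP$. We
call it \emph{trivial}, and write $h\sim0$, if $h\in D(e^{sx}\cP)$. The
derivations $\delta_\pm$ preserve both properties.

If $h_p=0$ and $s\ne-1$, then $g_p=0$, because $D\delta_+g=0$. The same
holds for $q$ when $s\ne1$. If $Y\in\cS_{s'}$ and $\partial_Y$ maps $h$
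and $g$ into $e^{(s+s')x}\cP$, then $\partial_Yh$ is conserved. By
Proposition \ref{loc}, the densities $e^{\pm x}m$ are conserved with
fluxes in $e^{\pm x}\cL$. All densities below are generated from these
two.

\begin{Pro}\label{con}
For large $|s|$ all conserved densities of weight $s$ are trivial. The
following statements hold for all $s\ne0$, apart from at most one
exceptional weight. Any two conserved densities of weight $s$ are
linearly dependent modulo trivial ones. For $s=1$ those independent of
$q$ are trivial, and for $s=-1$ those independent of $p$ are trivial.
\end{Pro}

\begin{proof}
A density is trivial exactly when $h^{(r)}=0$ on $\sigma=-s$ for all
$r\ge2$ and $h^{(1)}$ satisfies one linear condition. This condition is
$h^{(1)}(-s)=0$ if $s\ne\pm1$, and regularity at $-s$ if $s=\pm1$. For
conserved $h$ it holds whenever $\Omega(-s)\ne0$.

Suppose that it holds for a non-trivial conserved $h$. After subtracting
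a trivial density, $h$ starts in some degree $r\ge2$, and $h^{(r)}\ne0$
on $\sigma=-s$. Then $\sum\Omega(\xi_i)=0$ on this hyperplane. For
$r\ge3$ this contradicts $\deg\Omega\ge2$. For $r=2$ it says
$\Omega(\xi)=-\Omega(-s-\xi)$, and two such values of $s$ would make
$\Omega$ periodic.
\end{proof}

\section{Lists of Camassa--Holm type equations}

\begin{The}\label{main}
Let $F$ be a homogeneous differential polynomial of degree $d\ge2$ and of
arbitrary order. Suppose that $F(1,0,\ldots)=0$ and that $\omega$ is not
a polynomial. Then the following are equivalent:
\begin{itemize}
\item equation (\ref{eq}) is integrable;
\item it has a normalised symmetry;
\item up to $t\to ct$ and $x\to-x$ it belongs to the list below.
\end{itemize}
If $\omega$ has two poles, the equations are
\begin{eqnarray}
\label{CH} m_t&=&um_x+2u_xm,\\
\label{DP} m_t&=&um_x+3u_xm,\\
\label{DP1} m_t&=&D(2+D)\left[(2-D)u\right]^2,\\
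\label{DP2} m_t&=&D\left[(4-D^2)u\right]^2,\\
\label{Nov} m_t&=&u^2m_x+3uu_xm,\\
\label{FORQ} m_t&=&D\left[(u^2-u_x^2)m\right].
\end{eqnarray}
If $\omega$ has one pole, they are
\begin{eqnarray}
\label{I} v_t&=&v^{-k}D\left[v^{2k+1}\big((k+1)w-kv\big)\right],\\
\label{II} v_t&=&v^{-k}D\left[v^{2k}\big((k+1)w+(1-k)v\big)^2\right],
\end{eqnarray}
where $k=d-2$ and $v=w-w_x$. Here either $w=u+u_x$ and $m=v$, or $w=u$
and $m=(1+D)v$.
\end{The}

In Sections 3.1--3.3 we derive the list from a normalised symmetry. By
Proposition \ref{loc}, in the one-pole case it suffices to take $w=p$ and
$v=m$. In Section 3.4 we show that the listed equations are integrable.

\subsection{Equations with quadratic nonlinearity}

Here $F_{pq}$ is constant. If it were non-zero, then $1\in\cS_0$, and
$[1,X_+]=\alpha e^x$ would be a multiple of $X_+$. This is false, so
$F_{pq}=0$.

Suppose that $F_{pp}\ne0$, so that $e^{2x}\in\cS_2$. By Proposition
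\ref{str}(a) and homogeneity, $[F,e^{2x}]=0$. Thus the symbols of $F$ and
$K$ are divisible by $\prod(2-\xi_i)$. Hence $(1-\frac12D)u$ satisfies a
quadratic equation of the same kind, with a normalised symmetry. Let
$\Phi(\xi_1,\xi_2)$ be the polynomial symbol of $F$ as a quadratic form
in $u,u_x,\ldots$ Up to a constant factor the substitution acts by
\begin{equation}\label{desc}
\Phi\longrightarrow\frac{(2-\sigma)\,\Phi}{(2-\xi_1)(2-\xi_2)},
\end{equation}
and so lowers the degree of $\Phi$. After finitely many such steps and
their reflections we have $F_{pp}=F_{qq}=0$. We treat this case first.

\medskip
\underline{One pole.} By Propositions \ref{ser} and \ref{A} we may take
$A=m+m_1$. By Proposition \ref{ord}(b), $F=pA+c_2A^2+c_1mA+c_0m^2$. Here
$T^2P=0$, $Tx=-e^x$, $Tm=e^xm$ and $TA=2e^xA$. So (\ref{serre}) becomes
\[
6c_2A^2+2c_1mA=c\,(2mA-m^2).
\]
Thus $c_1=c_2=0$, and $F^{(0)}=0$ gives $c_0=-1$. Hence $F=D(pm)$, which
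is (\ref{I}) with $k=0$.

\medskip
\underline{Two poles.} Write $F_p=a_+m_1+\alpha m$. Then
\[
\partial_{X_+}(e^{sx}m)\sim\big(\alpha-(s+1)a_+\big)e^{(s+1)x}m .
\]
The chain starting at $e^xm$ must terminate, so $\alpha=ba_+$ with an
integer $b\ge2$. Similarly $F_q=a_-(m_1-b'm)$ with $a_-\ne0$ and an
integer $b'\geq2$. The bracket $[X_+,X_-]$ equals
$a_+a_-(2m_1+(b-b')m)$. Since $m_1\in\cS_0$, Proposition \ref{ord} gives
$b=b'$ and
\[
F=\varphi m_1+b\,mD\varphi+c_1mm_1+c_2m_1^2,\qquad\varphi=a_+p+a_-q .
\]
Put $\kappa_s=(b-1)(a_--a_+)-sc_1/2$. Integration by parts gives
\begin{equation}\label{Fs}
e^{sx}F\sim e^{sx}\left[a_+(b-1-s)pm-a_-(b-1+s)qm+\kappa_sm^2+c_2m_1^2\right].
\end{equation}

The flows $X_\pm$ generate $sl_2$, acting on $m$ as on a density of
degree $b$ (compare \cite{LMT}). Consider the conserved densities which
are weighted quadratic forms in $m,m_1,\ldots$ and have fluxes
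independent of $p,q$. Modulo trivial ones they form an $sl_2$-module with
bounded weights, hence a sum of finite-dimensional modules. If the weight
$2$ or $-2$ occurred in it, both weights $\pm1$ would occur and would be
exceptional. Therefore:
\begin{quote}
$(*)$ a conserved density of weight $\pm2$ which is a quadratic form in
$m,m_1$ is trivial.
\end{quote}

Let $b=2$. The density $e^xF=\partial_F(e^xm)$ is conserved. By
(\ref{Fs}) it is equivalent to $e^x(-a_-q^2+\kappa_1m^2+c_2m_1^2)$. We
may apply $\partial_{X_+}$ to this, as $\partial_{X_+}q=a_+e^xm$. The
result is equivalent to
\[
a_+e^{2x}\left[4c_2m_1^2+(2\kappa_1-4c_2)m^2\right].
\]
By $(*)$ we have $c_2=\kappa_1=0$, and by reflection $\kappa_{-1}=0$. So
$a_+=a_-$ and $c_1=0$, which gives (\ref{CH}).

Let $b\ge3$. Then $e^{\pm2x}m$ and $e^{\pm2x}F$ are conserved. One of the
weights $\pm2$, say $2$, is not exceptional, so $e^{2x}F\sim ce^{2x}m$.
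Since $e^{2x}qm\sim0$, the quadratic symbol of (\ref{Fs}) on $\sigma=-2$
gives $b=3$ and $c_2=\kappa_2=0$. Now
$e^{-2x}F\sim\kappa_{-2}e^{-2x}m^2$, and $(*)$ gives $\kappa_{-2}=0$. We
obtain (\ref{DP}).

\medskip
It remains to reverse the steps (\ref{desc}). This is possible only when
$2-\sigma$, or $2+\sigma$ for the reflected step, divides $\Phi$. For
(\ref{CH}), (\ref{DP}) and $F=D(pm)$, the symbol $\Phi$ is proportional
to
\[
\sigma(3-\xi_1^2-\xi_1\xi_2-\xi_2^2),\qquad\sigma(4-\sigma^2),\qquad
\sigma(2-\sigma)(1+\xi_1)(1+\xi_2)
\]
respectively. The first gives nothing further. The second gives
(\ref{DP1}), its reflection and (\ref{DP2}). The third gives (\ref{II})
with $k=0$.

\subsection{Equations with cubic and higher nonlinearity: two poles}

Let $d\ge3$. By Proposition \ref{str}(c) and homogeneity, the second
derivatives of $F$ in $p,q$ can be non-zero only if $d=3$. Up to
reflection there are three cases.

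\medskip
\underline{$F$ is linear in $p,q$.} By reflection we may assume that the
weight $1$ is not exceptional. Then the conserved density
$\partial_X^2(e^{-x}m)=\partial_XA$ is trivial. So its variational
derivative with respect to $m$ is a constant multiple of $e^x$, and it
vanishes by homogeneity. Hence $A$ is one of (\ref{two}).

Put $\psi=m$ in the first case of (\ref{two}). In both cases
$\partial_X\psi=c\,e^x\psi^{n-1}(\psi+\nu D\psi)$ with $c\neq0$, and so
\[
\partial_X(e^{sx}\psi^j)\sim
cj\left(1-\frac{\nu(s+1)}{j+n-1}\right)e^{(s+1)x}\psi^{j+n-1}.
\]
Also $\partial_X(e^xm)$ is equivalent to a non-zero multiple of
$e^{2x}\psi^n$. Along the resulting chain $j+n-1=1+s(n-1)<\nu(s+1)$. We
obtain non-trivial conserved densities of all weights $s\ge2$, contrary
to Proposition \ref{con}. So this case does not occur. In particular
$d\le3$.

\medskip
\underline{$F_{pp}\ne0$.} Then $Y=e^{2x}(m_1+3m)\in\cS_2$, and
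$\partial_Yu=e^{2x}(D-1)u$. By Proposition \ref{str}(a) and homogeneity
$[F,Y]=0$, that is, $\partial_YF=e^{2x}(D+3)F$. Introduce the coordinates
$z_0=u$, $z_{j+1}=(D+2j-1)z_j$. Thus $z_1=-q$, $z_2=-m$, $z_3=-m_1-3m$,
and by induction
\[
\partial_Yz_j=e^{2x}(D+2j-1)z_j .
\]
Hence $F$ is a linear combination of $z_0^2z_3$, $z_0z_1z_2$ and $z_1^3$.
The conditions $F_{qqq}=0$ and $F^{(0)}=0$ leave only
$z_0^2z_3+3z_0z_1z_2$, which gives (\ref{Nov}).

\medskip
\underline{$F_{pp}=F_{qq}=0$, $F_{pq}\neq0$.} By Propositions
\ref{str}(c) and \ref{ord}(a) we may take $F_{pq}=m_1$. Write
$F_p=qm_1+m^2+B(m,m_1)$. Since $qm_1+m^2=(D+2)(qm-q^2/2)$, the density
$h=e^{2x}B\sim\partial_{X_+}(e^xm)$ is conserved. So is $\partial_Fh$,
and
\[
\delta_+\delta_-\partial_Fh=\partial_{m_1}h\sim-2h .
\]
Suppose that $h$ is non-trivial. Then $h$ and $\partial_Fh$ are
independent modulo trivial densities. Moreover $\delta_-\partial_Fh$ is
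non-trivial and independent of $q$. The weights $2$ and $1$ would both be
exceptional. Hence $h\sim0$, that is, $B=\kappa(D+2)m^2$ with $\kappa$
constant. Consequently
\[
\alpha=1+2\kappa,\qquad
\partial_{X_+}q=e^x\left(qm-\tfrac12q^2+\kappa m^2\right),
\]
and $\partial_{X_+}$ acts on the functions independent of $p$.

On these functions $[\delta_-,\partial_{X_+}]=\partial_{m_1}$. So for any
$h\in e^{sx}\cL$ we have
\[
\delta_-\partial_{X_+}^jh\sim
-\big(s+(s+1)+\cdots+(s+j-1)\big)\,\partial_{X_+}^{j-1}h .
\]
If $h$ is conserved, then $\partial_{X_+}^jh\sim0$ for large $j$.
Descending in $j$, we conclude:
\begin{quote}
$(**)$ a conserved density in $e^{sx}\cL$ with $s\ge1$ is trivial.
\end{quote}
Successive applications of $\partial_{X_+}$ to $e^{-x}m$ give, after
integration by parts, the conserved densities
\[
q^2+2\kappa m^2,\qquad
e^x\left[\tfrac13q^3+2\kappa qm^2+
\left(2\kappa+\tfrac{16}{3}\kappa^2\right)m^3\right],\qquad
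4\kappa(1+2\kappa)^2e^{2x}m^4 .
\]
By $(**)$ and $\alpha\ne0$ we get $\kappa=0$. Thus $F_p=qm_1+m^2$, and
$e^xq^3$ is conserved. By reflection $F_q=pm_1-m^2$.

Therefore $F=D(pqm)+F_0$, where $F_0\in\cL$ has order at most one by
Proposition \ref{ord}(b). The density $e^xF\sim e^x(F_0-\frac13q^3)$ is
conserved, so $e^xF_0\sim0$ by $(**)$. By reflection $e^{-x}F_0\sim0$.
Hence $1-\sigma^2$ divides $F_0^{(3)}$, which forces $F_0=0$. We obtain
(\ref{FORQ}).

\subsection{Equations with cubic and higher nonlinearity: one pole}

Let $k=d-2\ge1$. We first prove that $F$ has order one and is linear in
$m_1$, and then reduce the equation to a quadratic one. The two changes
of variables below are invertible near the constant solution and take it
to a constant. They preserve commutativity of flows, $\omega$ and
$\Omega$. So they take $K$ to a normalised symmetry.

\medskip
\underline{$F_{pp}\ne0$.} By Propositions \ref{rig}(b) and \ref{str}(a),
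$F_{pp}$ is a multiple of $(1+D)m^k$. Put $Y=e^{2x}(1+D)m^k$. By
Proposition \ref{ord}(b), $F$ has order at most one. Homogeneity gives
$[F,Y]=0$, that is, $TF=Y_mF$, where $Tp=-e^{2x}m^k-f(p-m)$.

Let $k\ge2$ and let $i$ be the degree of $F$ in $m_1$. The coefficient of
$m_1^{i+1}$ gives $(i-1)f_m=0$, so $i=1$. For $k=1$ the functions $p$,
$m$, $m+m_1$ are eigenfunctions of $e^{-2x}T$ with eigenvalues $-1,1,3$,
and $F$ has eigenvalue $1$. So $F$ is a linear combination of
$p^2(m+m_1)$ and $pm^2$.

\medskip
\underline{$F=pA+F_0$ with $A=m^{n-1}(m+\nu m_1)$.} Again $F$ has order
at most one. Here $T^2P=2n(n-1)e^xm^\nu$. If the leading term of $F_0$ in
$m_1$ were $g(m)m_1^i$ with $i\ge2$, the left hand side of (\ref{serre})
would contain $i(i-1)f_m^2\,g\,m_1^{i+2}$. So $F$ is linear in $m_1$.

\medskip
\underline{$F=pA+F_0$ with $A=\psi^n$.} By Propositions \ref{ser} and
\ref{A} this is the only other case. We show that it does not occur. Once
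more $F$ has order at most one. Put $\theta=ne^x\psi^{n-1}$ and
$\chi=(n-1)\psi+n^2m$. Then
\[
T\psi=\theta\psi,\qquad T\chi=-(n-1)\theta\chi,\qquad
T\theta=-n\theta^2,\qquad X_m=-(n-1)\theta,
\]
and $T^2P=-2n(n-1)^2e^x\psi^\nu$. Consequently
\[
(T-X_m)^2\chi^i\psi^{n+1-i}=n^2(i-1)(i-2)\,\theta^2\chi^i\psi^{n+1-i}.
\]
The left hand side of (\ref{serre}) is divisible by $\psi^2$, so $c=0$.
Hence $F_0$ has no terms with $i\ge3$. Thus
$F=p\psi^n+\psi^{n-1}g(m,\psi)$ for a quadratic form $g$.

Now put
\[
z=x+\nu\log\psi,\qquad U=\psi^{n-1}(\psi+nm),\qquad U_z=n\psi^{n-1}m_1 .
\]
This is a contact transformation, because
$dU-U_zdz=n\psi^{n-1}(dm-m_1dx)$. The functions
\[
V=\psi^{n-1}m=U-\tfrac{\nu}{n}U_z,\qquad W=\psi^n=\nu U_z-(n-1)U
\]
are linear in $U$ and $U_z$. The equation becomes
$U_t=n(e^zP+g(V,W))$, and hence
\[
(1-D_z)U_t=V(nW-\nu W_z)+n(1-D_z)\,g(V,W).
\]
This is a quadratic one-pole equation, with $U$ in the role of $p$. On
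$\xi_1+\xi_2=1$ the symbol of its right hand side, as a quadratic form in
$U$, is $(n-\nu\xi_1)(n-\nu\xi_2)/(2n)$. By Section 3.1 the right hand
side must be a multiple of $D_z(2-D_z)U^2$ or of $D_z[(2-D_z)U]^2$. On
the same line their symbols are $1$ and $(2-\xi_1)(1+\xi_1)$. Neither
vanishes at $\xi_1=n/\nu$, and we have a contradiction.

\medskip
\underline{Reduction of the degree.} We have shown that
$F=g_1(p,m)m_1+g_0(p,m)$, and that $F_{pp}$ is a multiple of $(1+D)m^k$,
possibly zero. Thus $g_0$ is at most quadratic in $p$, and $g_1-kg_0/m$
is at most linear in $p$. Put
\begin{equation}\label{pt}
z=x+k\log m,\qquad M=m^{k+1},\qquad\tilde p=m^k\big((k+1)p-km\big).
\end{equation}
Then $(1-D_z)\tilde p=M$, and at fixed $z$
\[
M_t=\frac{(k+1)m^kF}{1+km_1/m}
=\left(g_1-\frac{kg_0}{m}\right)M_z+(k+1)m^kg_0 .
\]
Since $p/m=(\tilde p/M+k)/(k+1)$, the right hand side is a quadratic form
in $\tilde p,M,M_z$. By Section 3.1, after rescaling $t$ it equals
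$D_zJ$, where $J=\tilde pM$ or $J=(\tilde p+M)^2$. The form
$M\,dz-M\,dx=km^k\,dm$ is exact, so $M_t=D_zJ$ is equivalent to
$(m^{k+1})_t=DJ$. Up to rescaling $t$, these are (\ref{I}) and
(\ref{II}).

\subsection{Hierarchies and linearisation}

\underline{Equations (\ref{CH})--(\ref{FORQ}).} All six occur in
\cite{N}. Equations (\ref{CH}), (\ref{DP}), (\ref{Nov}) and (\ref{FORQ})
are known to have infinite hierarchies of symmetries which are polynomial
in $m_1,m_2,\ldots$ and in rational powers of $m$; see
\cite{CH,DHH,N,HW,Fu,OR}. These symmetries lie in $\cL$. Those of
(\ref{DP}) have the form $D(1-D^2)(4-D^2)\,\delta H/\delta m$ with local
$H$ \cite{DHH}, so they lift to (\ref{DP1}) and (\ref{DP2}).

\medskip
Transformation (\ref{pt}) takes local symmetries to local symmetries in
both directions. So it suffices to treat one value of $k$ in each of
(\ref{I}) and (\ref{II}). A symmetry which is local in $v$ serves for
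both choices of $w$.

\medskip
\underline{Equation (\ref{I}).} For $k=0$ it is $v_t=D(vw)$. Its first
higher symmetry was linearised in \cite{N}. The reciprocal transformation
$dy=v\,dx+vw\,dt$ with $\Psi=e^{-x}$ gives $\Psi_t=e^{-x}w$, and so
\begin{equation}\label{KG}
\Psi_{yt}=-\Psi .
\end{equation}
The symmetries $\Psi_\tau=D_y^j\Psi$ of (\ref{KG}) become
\[
v_\tau=D\left[v\,e^x(v^{-1}D)^je^{-x}\right],\qquad j=2,3,\ldots
\]
They are independent of $x$ and have order $j$ in $v$.

\medskip
\underline{Equation (\ref{II}).} For $k=1$, after rescaling $t$, it is
$(v^2)_t=D(v^2w^2)$. Put
\[
dy=v^2dx+v^2w^2dt,\qquad\Psi=e^{-x}/v,\qquad P=e^{-x}w,\qquad Z=e^{-2x}.
\]
Then $P_y=-\Psi$, $Z_y=-2\Psi^2$ and $Z_t=2P^2$. The compatibility
condition for $Z$ is $\Psi_t=P$, so $\Psi$ again satisfies (\ref{KG}).
The odd flows $\Psi_\tau=D_y^{2j+1}\Psi$, $P_\tau=-D_y^{2j}\Psi$ extend
to $Z$ by
\[
Z_\tau=-2B_j,\qquad
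B_j=\sum_{i=0}^{2j}(-1)^i\,(D_y^i\Psi)\,(D_y^{2j-i}\Psi).
\]
Indeed, $D_yB_j=2\Psi\Psi_\tau$, and $Z_{t\tau}-Z_{\tau t}$ vanishes
because it is a quadratic form annihilated by $D_y$. In the original
variables we obtain
\[
(v^2)_\tau=-D\left[v^2e^{2x}B_j\right],\qquad D_y=v^{-2}D,\qquad
j=1,2,\ldots
\]
These symmetries are independent of $x$ and have order $2j+1$ in $v$.
This completes the proof of Theorem \ref{main}. \hfill$\Box$

\medskip
For $k=0$ the four equations (\ref{I}), (\ref{II}) occur in \cite{N}. The
arXiv version of that paper leaves the linear problem open for the two
forms of (\ref{II}); it is supplied by (\ref{pt}) and (\ref{KG}). For
$k=1$ three of the four equations occur in \cite{N}. The fourth is
(\ref{I}) with $w=u+u_x$, which contains $u_{xx}^2u_{xxx}$ and lies
outside the ansatz used there. This equation and those with $k\ge2$
appear to be new members of the class (\ref{eq}), although (\ref{pt})
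relates each of them to a quadratic one.

\begin{Cor}
For non-zero $\lambda,b\in\mathbb C$, the first equation in (\ref{fam})
is integrable if and only if $(\lambda,b)$ is $(1,2)$, $(1,3)$ or
$(2,3)$. For a positive integer $j$, the second is integrable if and only
if $j=1$.
\end{Cor}

\begin{proof}
We have $\alpha=-\beta=b/2$ and $\alpha=-\beta=j$ respectively. In the
first family Proposition \ref{str}(b) forces $\lambda=1$ or $\lambda=2$.
Now apply Theorem \ref{main}.
\end{proof}

\section{Conclusions}

For homogeneous polynomial equations (\ref{eq}) which admit constant
solutions and have a non-polynomial dispersion law, we have obtained the
complete list of integrable cases in all degrees and orders. The two-pole
list stops at degree three. The one-pole list continues through all
degrees and consists of linearisable equations. In both cases one
normalised symmetry implies infinitely many symmetries.

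Two restrictions remain. First, we have not treated polynomial dispersion
laws, a case which contains the classification of local evolution
equations. Second, our symmetries are local expressions for $m_\tau$, as
are all those displayed in \cite{N}. The definition in \cite{N} also
admits quasi-local symmetries, whose symbols may have poles on the
hyperplanes $\xi_{i_1}+\cdots+\xi_{i_j}=\pm1$.

For two-pole equations the wider definition gives the same list, provided
the nesting depth of $(1-D^2)^{-1}$ is bounded along the hierarchy.
Indeed, the poles of $\Omega$ then have bounded order, so some linear
combination $K$ of the symmetries satisfies the normalisation conditions.
If its symbols of degree less than $r$ are polynomials divisible by
$1-\sigma^2$, then the right hand side of (\ref{rec}) has only simple
poles on $\xi_i=\pm1$. The function $G^\omega$ has poles on $\xi_i=\pm1$
and $\sigma=\pm1$, and vanishes identically on none of the hyperplanes
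above. So $K^{(r)}$ is again such a polynomial, and $K\in\cL$. We make no
claim about hierarchies of unbounded depth, or about one-pole equations
whose higher symmetries are all non-local.

Proposition \ref{str} uses neither homogeneity nor polynomiality, and is
a natural starting point for the classification of general equations
(\ref{eq}).

\end{document}
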